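\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{\textbf{All meromorphic traveling waves of the generalized scale-invariant analogue of the KdV equation, and the stability of its bell-shaped wave}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine every meromorphic traveling wave of the generalized scale-invariant analogue of the Korteweg--de Vries (gsiaKdV) equation, for all values of its parameters $\alpha$ and $\gamma\neq0$. The answer depends on the ratio $p=(1+\alpha)/\gamma$. For $\alpha\neq\pm1$ it yields the complete list of tanh--coth solutions and corrects a published one. We then study the bell-shaped wave that the model shares with the KdV and SIdV equations. An operator identity reduces its eigenvalue problem to the hypergeometric equation for ${}_3F_2$. From this we prove linear asymptotic stability in exponentially weighted spaces for every $p\neq\pm1$. For $p>3$ we also prove nonlinear stability: small weighted perturbations exist for all time and converge exponentially to a nearby solitary wave.
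\end{abstract}

\section{Introduction}

\noindent Nonlinear dispersive equations describe waves in shallow water, plasmas and many other media. Two basic questions about such a model are which waves of permanent form it carries and whether they survive a perturbation. The classical example is the KdV equation \cite{KdV}
\begin{equation}\label{kdv}
u_t+6uu_x+u_{xxx}=0,
\end{equation}
with its bell-shaped solution
\begin{equation}\label{bell0}
u(x,t)=2k^2\sech^2 k(x-4k^2t).
\end{equation}
In 2012, Sen, Ahalpara, Thyagaraja and Krishnaswami \cite{Sen} found that (\ref{bell0}) also solves the scale-invariant (SIdV) equation
\begin{equation}\label{sidv}
u_t+\frac{2u_{xx}}{u}\,u_x=u_{xxx};
\end{equation}
see also \cite{Silva}. This article concerns the gsiaKdV equation
\begin{equation}\label{g}
u_t+\Big(3(1-\alpha)u+(1+\alpha)\frac{u_{xx}}{u}\Big)u_x=\gamma u_{xxx},\qquad \alpha,\gamma\in\mathbb R,\quad\gamma\neq0 .
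\end{equation}
It gives Eq.~(\ref{kdv}) at $\alpha=\gamma=-1$ and Eq.~(\ref{sidv}) at $\alpha=\gamma=1$. The line $\gamma=\alpha$ was introduced in \cite{Sen}.

Fan and Yin \cite{Fan} proved the existence of bell and valley waves. Closed-form waves of Eq.~(\ref{g}) were sought by the auxiliary equation method in \cite{Alz}, by the tanh--coth method in \cite{GR}, where 24 families are listed, and by further expansions in \cite{Sai}. These methods test a prescribed form of solution, so they cannot decide whether a list is complete. For KdV, Pego and Weinstein \cite{PW} proved asymptotic stability of (\ref{bell0}) in weighted spaces. We know of no such theorem for Eq.~(\ref{g}) with general parameters, nor for Eq.~(\ref{sidv}).

With $p=(1+\alpha)/\gamma$, we obtain three results.
\begin{enumerate}
\item We find all traveling waves whose profile is meromorphic in the complex plane (Theorem~\ref{T1}). This class contains every rational expression, of any degree, in exponential, trigonometric, hyperbolic or elliptic functions. Corollary~\ref{C1} extracts the tanh--coth solutions.
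\item The bell-shaped wave is linearly asymptotically stable for every $p\neq\pm1$ (Theorem~\ref{T2}). The case $p=0$ is the linear KdV theorem of \cite{PW}, and $p=2$ is the SIdV equation.
\item The bell-shaped wave is nonlinearly stable, with exponential convergence, for $p>3$ (Theorem~\ref{T3}).
\end{enumerate}
We claim no priority for individual formulas in the first result. Its content is that there are no others.

\section{Brief description of the method}

\noindent({\bf I}) Put
\[
p=\frac{1+\alpha}{\gamma},\qquad b=\frac{3(\alpha-1)}{\gamma},\qquad n=p+1,\qquad \tau=-\gamma t .
\]
Then Eq.~(\ref{g}) becomes
\begin{equation}\label{pde}
u_\tau+u_{xxx}-p\,\frac{u_xu_{xx}}{u}+buu_x=0 .
\end{equation}
We state stability for $\tau\to+\infty$. If $\gamma>0$, the symmetry $(x,t)\mapsto(-x,-t)$ turns this into a statement for $t\to+\infty$. Multiplication by $2u$ gives the conservation law
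\begin{equation}\label{cons}
(u^2)_\tau+\big(2uu_{xx}-nu_x^2+\tfrac23bu^3\big)_x=0 .
\end{equation}

\noindent({\bf II}) By Eq.~(\ref{cons}), a function $u=U(z)\not\equiv0$ of $z=x-c\tau$ is a traveling wave exactly when
\begin{equation}\label{ode}
UU''-\frac n2\,U'^2+\frac b3\,U^3-\frac c2\,U^2=J
\end{equation}
for some constant $J$, which we keep arbitrary. For meromorphic $U$, all equations are understood as identities of meromorphic functions. As noted in \cite{Sen} for $b=0$, Eq.~(\ref{ode}) is linear in $U'^2$ regarded as a function of $U$.

\medskip
\noindent({\bf III}) We combine local expansions with Nevanlinna theory, an approach used by Eremenko \cite{Er}. His general criterion, stated in \cite[Theorem A]{CNW}, requires Laurent expansions without free coefficients, which fails for our third-order profile equation. We use the following standard fact instead.

\begin{lemma}\label{L1}
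Let $f$ be nonconstant and meromorphic in $\mathbb C$, and let $R$ be a Laurent polynomial. Suppose that $R(f)$ equals a polynomial in $f'/f$ and $f''/f$ with constant coefficients. If $R$ contains a positive power, then $f$ has a pole. If $R$ contains a negative power, then $f$ has a zero.
\end{lemma}

\begin{proof}
The lemma on the logarithmic derivative \cite{Hay} gives $m(r,R(f))=o(T(r,f))$ along a sequence $r\to\infty$. In the first case $|f|\le K(1+|R(f)|)$, so $m(r,f)=o(T(r,f))$ and $f$ is not entire. In the second case the same bound holds for $1/f$, and $T(r,1/f)=T(r,f)+O(1)$.
\end{proof}

\noindent({\bf IV}) For the eigenvalue problem we need one connection formula. If $\Re a_1<\Re a_j$ and $\Re\beta_j>0$ for $j=2,3$, then
\begin{equation}\label{conn}
\lim_{x\to+\infty}x^{a_1}\,{}_3F_2(a_1,a_2,a_3;\beta_2,\beta_3;-x)=\prod_{j=2}^3\frac{\Gamma(\beta_j)\,\Gamma(a_j-a_1)}{\Gamma(a_j)\,\Gamma(\beta_j-a_1)} .
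\end{equation}
This is the contribution of the leading pole in the Mellin--Barnes integral \cite[\S\S16.5, 16.8]{DLMF}. If the series terminates, it follows by inspecting the term of highest degree.

\medskip
\noindent({\bf V}) We measure perturbations in exponentially weighted norms, following \cite{Sat,PW}. Decay is deduced from the Gearhart--Pr\"uss theorem \cite[Theorem V.1.11]{EN}: a $C_0$-semigroup on a Hilbert space decays exponentially if the resolvent of its generator exists and is uniformly bounded in $\Re\lambda>0$. Throughout, $K$ denotes a constant that may change from line to line.

\section{Application of the method to traveling waves}

\subsection{The meromorphic solutions}

Let $U$ be a nonconstant meromorphic solution of Eq.~(\ref{ode}). If $U\sim u_0(z-z_0)^m$ with $m\neq0$, then
\[
UU''-\tfrac n2U'^2=u_0^2\,m\big(m-1-\tfrac{nm}2\big)(z-z_0)^{2m-2}+\cdots .
\]
Comparison of the lowest powers in Eq.~(\ref{ode}) gives:
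\begin{itemize}
\item[(a)] if $m=1$, then $J=-nu_0^2/2$;
\item[(b)] if $m\ge2$, then $J=0$ and $n=2-2/m$;
\item[(c)] if $m<0$ and $b=0$, then $n=2-2/m$;
\item[(d)] if $m<0$ and $b\neq0$, then either $m=-1$ and $n=4$, or $m=-2$ and $bu_0=6(n-3)\neq0$.
\end{itemize}
Dividing Eq.~(\ref{ode}) by $U^2$ and using Lemma~\ref{L1}, we also have:
\begin{itemize}
\item[(e)] if $b\neq0$, then $U$ has a pole, and if $J\neq0$, then $U$ has a zero.
\end{itemize}

\noindent{\bf The second integral.} We look for constants with
\begin{equation}\label{As}
(3-n)A_3=-\tfrac23b,\qquad(2-n)A_2=c,\qquad nA_0=-2J ,
\end{equation}
choosing a constant to be zero when its equation reads $0=0$. There are three possible obstructions. The case $n=3$, $b\neq0$ contradicts (d) and (e). The case $n=0$, $J\neq0$ contradicts (a), (b) and (e). In the case $n=2$, $c\neq0$, Eq.~(\ref{ode}) gives
\[
\Big(\frac{U'^2-A_3U^3-A_0}{U^2}\Big)'=c\,\frac{U'}{U}.
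\]
A derivative has no residues, so $U$ has neither zeros nor poles. Then $b=J=0$ by (e), and $(\log U)''=c/2$. This is Family~7 below.

In all other cases (\ref{As}) is solvable, and Eq.~(\ref{ode}) shows that
\begin{equation}\label{G}
G=U'^2-A_3U^3-A_2U^2-A_0\qquad\text{satisfies}\qquad UG'=nU'G .
\end{equation}
If $G\equiv0$ we obtain Family~1 or 4. Assume $G\not\equiv0$. Then $G$ is locally a nonzero multiple of $U^n$, and $\ord G=n\ord U$ at every point.

\medskip
\noindent{\bf The case $b\neq0$.} Here $p\neq2$. Write
\begin{equation}\label{h}
U=hV,\qquad h=\frac{6(2-p)}{b}=\frac{2(2\gamma-\alpha-1)}{\alpha-1},
\end{equation}
so that $hA_3=-4$. The value $n=4$ gives Family~2. Let $n\neq4$. By (d) and (e), $U$ has poles and all of them are double. At a pole $\ord G=-2n\ge-6$, so $2n$ is an integer and $n<3$.

If $U$ has a simple zero, then $n=\ord G\ge0$ there, so $n\in\{0,1,2\}$. This gives Family~1 or 2.

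If $U$ has zeros and all are multiple, (b) gives $J=0$ and $n\in\{1,3/2\}$. The value $n=1$ gives Family~2. For $n=3/2$ every zero has order four, so $V=W^2$ with $W$ meromorphic. This gives Family~3 with $p=1/2$.

If $U$ has no zeros, then $J=A_0=0$ and $V=Z^{-2}$ with $Z$ entire. Eq.~(\ref{G}) becomes
\[
4Z'^2=-4+A_2Z^2+CZ^{6-2n},\qquad C\neq0 .
\]
After division by $Z^2$, Lemma~\ref{L1} forces $6-2n\le2$. Thus $n=2$, which gives Family~1, or $n=5/2$, which gives Family~3 with $p=3/2$ and $W=1/Z$.

\medskip
\noindent{\bf The case $b=0$.} Here $A_3=0$ and $p=2/\gamma\neq0$, so $n\neq1$.

If $J\neq0$, then $U$ has a simple zero, and $n=\ord G$ is an integer with $n\ge2$. The value $n=2$ gives Family~4. For $n\ge3$, Lemma~\ref{L1} applied to $(U'/U)^2=A_2+A_0U^{-2}+CU^{n-2}$ shows that $U$ has a pole. Then $n\le4$ by (c), and we obtain Family~5.

If $J=0$, then (a)--(c) show that all zeros and poles have the same signed order $m$, with $n=2-2/m$. If there is at least one, then $U=W^m$ with $W$ entire, which gives Family~6. If there is none, $y=U'/U$ is an entire solution of $2y'=c+(n-2)y^2$. For $n\neq2$ every nonconstant solution of this Riccati equation has a pole, and for $n=2$ we are in the case $c=0$. So $y$ is constant and $U$ lies in Family~4.

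\medskip
Conversely, suppose that a nonconstant $U$ locally satisfies $U'^2=F(U)$, where
\begin{equation}\label{F}
F(U)=A_3U^3+A_2U^2+A_0+CU^n
\end{equation}
and (\ref{As}) holds. Then $U''=F'(U)/2$, and Eq.~(\ref{ode}) follows. Family~7 is checked by substitution. We have proved the following.

\begin{theorem}\label{T1}
The nonconstant meromorphic traveling waves of Eq.~(\ref{g}) are exactly the nonconstant members of the following families. Here $A$, $B$ and $C\neq0$ are arbitrary constants, and $c=(1-p)A$ in Families 1--6.

\smallskip
\noindent If $\alpha\neq1$ and $p=2$, there are none. If $\alpha\neq1$ and $p\neq2$, then $U=hV$, where:

\smallskip
\noindent{\bf Family 1:} For every such $p$: $\ V'^2=-4V^3+AV^2+B$.

\noindent{\bf Family 2:} For $p=0$ or $p=3$: $\ V'^2=-4V^3+AV^2+B+CV^{p+1}$.

\noindent{\bf Family 3:} For $p=\frac12$ or $p=\frac32$: $\ V=W^2$ and $4W'^2=-4W^4+AW^2+CW^{2p}$.

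\smallskip
\noindent If $\alpha=1$, then:

\smallskip
\noindent{\bf Family 4:} For every $p$: $\ U'^2=AU^2+B$.

\noindent{\bf Family 5:} For $p=2$ or $p=3$: $\ U'^2=AU^2+B+CU^{p+1}$.

\noindent{\bf Family 6:} For $p=1-2/m$ with $m\in\mathbb Z\setminus\{0\}$: $\ U=W^m$ and $m^2W'^2=AW^2+C$.

\noindent{\bf Family 7:} For $p=1$: $\ U=C\exp(cz^2/4+Bz)$.
\end{theorem}

Each first-order equation in this list has the form $y'^2=P(y)$ with $\deg P\le4$. Its nonconstant solutions are therefore elliptic functions or their degenerations. For instance, Family~1 is
\[
V=\tfrac1{12}A-\wp\big(z-z_0;\tfrac1{12}A^2,g_3\big),\qquad z_0,\ g_3\ \text{arbitrary}.
\]

\subsection{The tanh--coth solutions}

Let $\alpha\neq\pm1$, which is the range considered in \cite{GR}. Then $b\neq0$ and $p\neq0$. Let $U$ be a nonconstant wave that is a real Laurent polynomial, of any degree, in $\tanh kz$ with $k>0$. The poles of $U$ are those of a function $X$, where $(\kappa,X)$ is one of
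\begin{equation}\label{X}
(k,\ \tanh kz),\qquad(k,\ \coth kz),\qquad\big(2k,\ \coth2kz=\tfrac12(\tanh kz+\coth kz)\big).
\end{equation}
They form an arithmetic progression with step $i\pi/\kappa$.

Put $y=V$ in Families 1 and 2 and $y=W$ in Family~3, so that $y'^2=P(y)$. For large $z>0$, $y$ is a convergent power series in $e^{-kz}$. Hence its limit $y_0$ is a zero of $P$ of order exactly two:
\[
P(y)=(y-y_0)^2\big(\nu^2+d_1(y-y_0)+d_2(y-y_0)^2\big),\qquad\nu>0 .
\]
Integration gives
\begin{equation}\label{Z}
\frac1{y-y_0}=e_0+e_+e^{\nu z}+e_-e^{-\nu z},\qquad e_+\neq0,\quad d_1=-2\nu^2e_0,\quad d_2=\nu^2(e_0^2-4e_+e_-).
\end{equation}

In Family~1 we have $d_2=0$ and $d_1=-4$, so $\nu=2\kappa$ and $V=y_0+\kappa^2(1-X^2)$. The conditions $P'(y_0)=0$ and $P''(y_0)=8\kappa^2$ leave $(y_0,A)=(0,4\kappa^2)$ or $(-\frac23\kappa^2,-4\kappa^2)$.

In Families 2 and 3, $P$ is quartic, so $d_2\neq0$. Suppose $e_-\neq0$. The zeros of the right side of (\ref{Z}) then correspond to two distinct values of $e^{\nu z}$. They form an arithmetic progression only if these values are opposite. So $e_0=d_1=0$, $P$ is even about $y_0$, and $y_0$ is its only multiple zero. Each value of $p$ now gives a contradiction.
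\begin{itemize}
\item For $p=1/2$, $P$ has no cubic term, so $y_0=0$. But $0$ is a simple zero of $P$.
\item For $p=3/2$, $0$ is a multiple zero, so $y_0=0$. Evenness then gives $C=0$.
\item For $p=3$, the cubic and linear coefficients give $d_2y_0=1$ and $\nu^2+2d_2y_0^2=0$. Since $y_0$ is real, $d_2<0$. But $1/d_2$ is the square of a residue of $V$, and these residues are real.
\end{itemize}
Hence $e_-=0$. Then $y$ is an affine function of $X$, and $P$ has two double zeros. This is impossible for $p=1/2$. For $p=3/2$ one of the two zeros is $0$. The same holds for $p=3$, because $P$ has a cubic term and no linear term. Thus $y=a(1\pm X)$ and $P(y)=\kappa^2y^2(2-y/a)^2$. Comparing coefficients gives $a^2=-\kappa^2$, $A=16\kappa^2$ for $p=3/2$, and $a=\kappa^2$, $A=4\kappa^2$ for $p=3$.

\begin{corollary}\label{C1}
Let $\alpha\neq\pm1$. If $p=2$, there is no nonconstant real tanh--coth solution. If $p\neq2$, these solutions are exactly the following, with $(\kappa,X)$ as in (\ref{X}):
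\[
\begin{array}{lll}
U=h\kappa^2(1-X^2), & c=4(1-p)\kappa^2, & \text{for every }p;\\[2pt]
U=h\kappa^2(\frac13-X^2), & c=-4(1-p)\kappa^2, & \text{for every }p;\\[2pt]
U=-h\kappa^2(1\pm X)^2,\quad & c=-8\kappa^2, & \text{for }p=\frac32;\\[2pt]
U=h\kappa^2(1\pm X), & c=-8\kappa^2, & \text{for }p=3.
\end{array}
\]
In particular, a tanh--coth kink exists if and only if $p=3/2$ or $p=3$.
\end{corollary}

\section{Application of the method to stability}

\noindent The bell-shaped wave is $U=hk^2\sech^2kz$, with $c=4(1-p)k^2$. It exists when $\alpha\neq1$ and $p\neq2$. It also exists, with any $h\neq0$, for the SIdV equation, where $p=2$ and $b=0$. After rescaling $u$, $x$ and $\tau$, we may assume in both cases that
\[
b=6(2-p),\qquad c=4(1-p),\qquad U=S:=\sech^2z .
\]
We write $Y=\tanh z$ and $\partial=d/dz$. Setting $u=S+w(z,\tau)$ in Eq.~(\ref{pde}) and keeping the linear terms gives
\begin{equation}\label{lin}
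w_\tau=\mathcal Lw,\qquad\mathcal L=-(\partial+2pY)L,\qquad L=\partial^2-4+12S .
\end{equation}

\subsection{The weighted space}

For $p\neq0$, the term $-2pY\partial^2$ in $\mathcal L$ is a backward diffusion on one half-line. We correct this with a weight. As $z\to\pm\infty$, $\mathcal L$ tends to $-f_\pm(\partial)$, where
\[
f_\pm(\mu)=(\mu\pm2p)(\mu^2-4).
\]
Let $s_1^\pm\le s_2^\pm\le s_3^\pm$ be the zeros of $f_\pm$. Note that $s_1^\pm\le-2\le s_2^\pm$. We call a pair $(\eta_+,\eta_-)$ \emph{admissible} if
\begin{equation}\label{adm}
s_1^\pm<\eta_\pm<\min\big(s_2^\pm,\mp\tfrac23p\big).
\end{equation}
Such pairs exist exactly when $p\neq\pm1$, which we assume from now on. They satisfy $f_\pm(\eta_\pm)>0$ and $f_\pm''(\eta_\pm)<0$. Fix one, and define
\[
\Omega(z)=\frac{\eta_++\eta_-}{2}\,z+\frac{\eta_+-\eta_-}{2}\log\cosh z,\qquad\mathcal H=\{w:\ e^{-\Omega}w\in L^2(\mathbb R)\},
\]
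with norm $\|e^{-\Omega}w\|_{L^2}$. The domain of $\mathcal L$ is $e^{\Omega}H^3(\mathbb R)$.

Let $\Re\lambda\ge0$. For real $\theta$ we have $\Re f_\pm(\eta_\pm+i\theta)=f_\pm(\eta_\pm)-\frac12\theta^2f_\pm''(\eta_\pm)>0$. So no root of $f_\pm(\mu)+\lambda$ lies on the line $\Re\mu=\eta_\pm$. By continuity from $\lambda=0$, one root $\mu_1^\pm$ lies to its left and two roots $\mu_2^\pm,\mu_3^\pm$ lie to its right. This holds for every admissible pair, so
\begin{equation}\label{split}
\Re\mu_1^\pm\le s_1^\pm\le-2,\qquad\Re\mu_1^\pm<\eta_\pm<\Re\mu_j^\pm\quad(j=2,3).
\end{equation}

\subsection{Exact solution of the eigenvalue problem}

Passing to a transformed linear problem is a familiar device for generalized KdV equations; see Martel \cite{Mar}. Here we use
\[
N=\partial^2+4Y\partial+4,\qquad\mathcal B=(\sech z)\,N .
\]
Up to a factor, $N$ is the linearization of $(\log u)_{xx}+2u$, which vanishes on all the profiles $k^2\sech^2k(x-x_0)$. Using $Y'=S=1-Y^2$ and $S'=-2SY$, we expand
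\begin{align*}
N\partial L&=\partial^5+4Y\partial^4+12S\partial^3-(16+24S)Y\partial^2-(16+24S^2)\partial\\
&=(\partial^3-4\partial)N,\\
NYL&=Y\partial^4+(4-2S)\partial^3+14SY\partial^2+(24S^2+8S-16)\partial-(16+8S)Y\\
&=(Y\partial^2+2S\partial-4Y-2SY)N .
\end{align*}
Since $\partial\circ\sech z=(\sech z)(\partial-Y)$, these two identities give, for every $p$,
\begin{equation}\label{inter}
\mathcal B\mathcal L=\mathcal M\mathcal B,\qquad\mathcal M=-\partial^3-(2p+3)Y\partial^2-(4p-1)\partial+3(2p+1)Y .
\end{equation}
The coefficients of $\mathcal M$ are of first degree in $Y$. In fact $-2\mathcal M=(1+Y)f_+(\partial+1)+(1-Y)f_-(\partial-1)$, so the equation $\mathcal Mg=\lambda g$ reads
\begin{equation}\label{hyp}
\big[f_+(\partial+1)+\lambda\big]g+e^{-2z}\big[f_-(\partial-1)+\lambda\big]g=0 .
\end{equation}

If $w\in\mathcal H$ is an eigenfunction or generalized eigenfunction of $\mathcal L$, then $e^{-\Omega}w$ lies in every $H^j$. Hence $g=\mathcal Bw$ satisfies
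\begin{equation}\label{gb}
g=O\big(e^{(\eta_\pm\mp1)z}\big)\qquad(z\to\pm\infty).
\end{equation}
In the variable $e^{-2z}$, Eq.~(\ref{hyp}) has a regular singular point at $z=+\infty$, where the exponential rates of its solutions are $\mu_j^+-1$. By (\ref{split}), the solutions obeying (\ref{gb}) at $+\infty$ are the multiples of $g_1=\sum_{l\ge0}c_le^{(\mu_1^+-1-2l)z}$, with $c_0=1$ and
\[
\big[f_+(\mu_1^+-2l)+\lambda\big]c_l=-\big[f_-(\mu_1^+-2l)+\lambda\big]c_{l-1}.
\]
Factoring both cubics, we find
\[
g_1=e^{(\mu_1^+-1)z}\,{}_3F_2(a_1,a_2,a_3;\beta_2,\beta_3;-e^{-2z}),\qquad a_j=1+\frac{\mu_j^--\mu_1^+}{2},\quad\beta_j=1+\frac{\mu_j^+-\mu_1^+}{2}.
\]
By (\ref{conn}), as $z\to-\infty$ the function $e^{-(\mu_1^-+1)z}g_1$ tends to
\begin{equation}\label{D}
D(\lambda)=\prod_{j=2}^3\frac{\Gamma\big(1+\frac12(\mu_j^+-\mu_1^+)\big)\,\Gamma\big(\frac12(\mu_j^--\mu_1^-)\big)}{\Gamma\big(1+\frac12(\mu_j^--\mu_1^+)\big)\,\Gamma\big(\frac12(\mu_j^+-\mu_1^-)\big)} .
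\end{equation}
This is the Evans function of $\mathcal M$. The bound (\ref{gb}) at $-\infty$ would force the limit to be zero. Therefore
\begin{equation}\label{inj}
\Re\lambda\ge0,\quad D(\lambda)\neq0,\quad\mathcal Mg=\lambda g\ \text{ and (\ref{gb})}\qquad\Longrightarrow\qquad g=0 .
\end{equation}

\begin{lemma}\label{L2}
If $\Re\lambda\ge0$ and $D(\lambda)=0$, then $\lambda=0$ and $p>1$.
\end{lemma}

\begin{proof}
The numerator of (\ref{D}) is finite and nonzero by (\ref{split}), so a Gamma function in the denominator has a pole. Thus there are roots $\mu^\pm$ of $f_\pm+\lambda$ and an integer $m$ with $\mu^+-\mu^-=2m$, in one of two situations:
\[
\text{(i)}\ \ \mu^+=\mu_1^+,\ \ \mu^-\neq\mu_1^-,\ \ m\ge1;\qquad\quad\text{(ii)}\ \ \mu^-=\mu_1^-,\ \ \mu^+\neq\mu_1^+,\ \ m\le0 .
\]
Write $\mu^\pm=\nu\pm m$. Then
\[
0=f_+(\nu+m)-f_-(\nu-m)=2\big[(3m+2p)\nu^2+(m+2p)(m^2-4)\big].
\]
If $3m+2p=0$, this polynomial in $\nu$ vanishes identically. The two triples of roots then differ by the translation $2m$, so $\mu_1^+-\mu_1^-=2m$. This contradicts both (i) and (ii). Hence $3m+2p\neq0$, and $\nu^2$ is real.

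If $\nu$ is purely imaginary, then $\Re\mu_1^+=m\ge1$ in (i), and $\Re\mu_1^-=-m\ge0$ in (ii). Both contradict (\ref{split}).

So $\nu$, $\mu^\pm$ and $\lambda\ge0$ are real. Since $f_\pm>0$ on $(s_1^\pm,s_2^\pm)$, any real root of $f_\pm+\lambda$ other than $\mu_1^\pm$ is at least $s_2^\pm\ge-2$. In (i) we get $\mu^+\le-2\le\mu^-$, contradicting $m\ge1$. In (ii) we get $\mu^-\le-2\le s_2^+\le\mu^+\le\mu^-$. All these numbers then equal $-2$, so $\lambda=0$ and $p>1$.
\end{proof}

\noindent{\bf The eigenvalues in $\Re\lambda\ge0$.} The kernel of $\mathcal B$ is spanned by $SY$ and $S(1-zY)$, and
\begin{equation}\label{ker}
\mathcal L(SY)=0,\qquad\mathcal L\big(S(1-zY)\big)=8(1-p)SY .
\end{equation}
Let $\mathcal Lw=\lambda w$ in $\mathcal H$, with $\Re\lambda\ge0$ and $\lambda\neq0$. Then $\mathcal Bw=0$ by (\ref{inter}), (\ref{inj}) and Lemma~\ref{L2}. By (\ref{ker}), $\lambda^2w=\mathcal L^2w=0$. So only $\lambda=0$ can be an eigenvalue.

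Let $p<1$ and $\mathcal L^jw=0$. Since $D(0)\neq0$, repeated use of (\ref{inj}) gives $\mathcal Bw=0$. Both $SY$ and $S(1-zY)$ lie in $\mathcal H$, because $\eta_+>-2$ and $\eta_-<2$. So $0$ has algebraic multiplicity two.

Let $p>1$. Only one zero of $f_+$ lies below $\eta_+$, so the kernel of $\mathcal L$ has dimension at most one. The function
\[
w_0=S^p-(2p-3)\,SY\int_z^\infty S^{p-1}
\]
is $O(e^{-2pz})$ at $+\infty$ and $O(e^{2z})$ at $-\infty$, so it lies in $\mathcal H$. It satisfies $Lw_0=2(p+1)S^p$, and hence $\mathcal Lw_0=0$. The functional $w\mapsto\int Sw$ is bounded on $\mathcal H$. It vanishes on the range of $\mathcal L$, since $L(-\partial+2pY)S=2(p+1)L(SY)=0$. Integration by parts gives $\int Sw_0=\frac14(2p+1)\int S^{p+1}\neq0$. So $w_0$ is not in the range, and $0$ is algebraically simple.

\subsection{Linear asymptotic stability}

The operator $\mathcal L$ on $\mathcal H$ is unitarily equivalent to
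\[
\mathcal A=e^{-\Omega}\mathcal Le^{\Omega}=-\partial^3+\ell_2\partial^2+\ell_1\partial+\ell_0\qquad\text{on }L^2,
\]
where the $\ell_j$ are polynomials in $Y$. The coefficient $\ell_2=-3\Omega'-2pY$ is affine in $Y$, with end values $-\frac12f_\pm''(\eta_\pm)>0$. It therefore has a positive lower bound. Moreover,
\[
\Re\langle\mathcal Ay,y\rangle=-\int\ell_2|y'|^2+\int\big(\ell_0-\tfrac12\ell_1'+\tfrac12\ell_2''\big)|y|^2 ,
\]
and the last bracket tends to $-f_\pm(\eta_\pm)<0$ at $\pm\infty$. So there are $\chi\in C_c^\infty$ and $\delta_1>0$ such that $\mathcal A_0=\mathcal A-\chi$ satisfies
\begin{equation}\label{diss}
\Re\langle\mathcal A_0y,y\rangle\le-2\delta_1\|y\|_{H^1}^2 .
\end{equation}
The operator $\mathcal A_0+2\delta_1$ is a dissipative perturbation, of relative bound zero, of the skew-adjoint operator $-\partial^3$. It therefore generates a contraction semigroup \cite[Theorem III.2.7]{EN}, and $\mathcal A$ generates a $C_0$-semigroup.

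Let $\Re\lambda\ge-\delta_1$, $R_0(\lambda)=(\lambda-\mathcal A_0)^{-1}$ and $y=R_0(\lambda)f$. By (\ref{diss}), $\|y\|_{H^1}\le K\|f\|_{L^2}$. The equation then gives $|\lambda|\,\|y\|_{H^{-2}}\le K\|f\|_{L^2}$, and interpolation gives $\|R_0(\lambda)\|\le K|\lambda|^{-1/3}$. Also, $\chi R_0(\lambda)$ is compact. By the analytic Fredholm theorem,
\[
(\lambda-\mathcal A)^{-1}=R_0(\lambda)\big(I-\chi R_0(\lambda)\big)^{-1}
\]
is meromorphic in $\Re\lambda>-\delta_1$, and its poles are eigenvalues of finite algebraic multiplicity. It is bounded there for large $|\lambda|$. We have shown that its only pole in $\Re\lambda\ge0$ is $0$. On the spectral complement of this eigenvalue the resolvent is thus uniformly bounded in $\Re\lambda\ge0$, and the Gearhart--Pr\"uss theorem gives the following.

\begin{theorem}\label{T2}
Let $p\neq\pm1$ and let $(\eta_+,\eta_-)$ be admissible. Then $\mathcal L$ generates a $C_0$-semigroup on $\mathcal H$. Its only spectrum in $\Re\lambda\ge0$ is the isolated eigenvalue $0$, whose algebraic multiplicity is two if $p<1$ and one if $p>1$. If $\Pi$ is the corresponding spectral projection, there are $K,\delta>0$ such that
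\[
\|e^{\tau\mathcal L}(I-\Pi)w\|_{\mathcal H}\le Ke^{-\delta\tau}\|w\|_{\mathcal H}\qquad(\tau\ge0).
\]
For $p>1$, $\Pi w=w_0\int Sw\big/\!\int Sw_0$.
\end{theorem}

\subsection{Nonlinear stability for $p>3$}

Eq.~(\ref{pde}) is singular at $u=0$, so we perturb $\log u$. As in \cite{PW}, we combine a weighted norm, which decays, with an unweighted norm, which stays small. In \cite{PW} the second norm is controlled by a conserved Lyapunov functional. Here it is controlled by a diffusion that acts behind the wave when $p>3$.

Let $p>3$ and take the admissible pair $\eta_+=-p$, $\eta_-=1$. Put
\[
\rho=Se^{-\Omega}=e^{(p-1)z/2}(\cosh z)^{(p-3)/2},\qquad\|\psi\|_*=\|\rho\psi\|_{H^2}+\|\psi'\|_{H^1}.
\]
The weight $\rho$ is comparable to $e^{z}$ for $z<0$ and to $e^{(p-2)z}$ for $z>0$. We also use $\tilde\rho=(1+e^{2z})^{(p-2)/2}$, which is comparable to $1+\rho$. If $\|\psi\|_*\le1$, the Cauchy--Schwarz inequality gives
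\begin{equation}\label{pt}
|\psi(z)|\le K\|\psi\|_*(1+|z|)^{1/2},\qquad(1+|z|)\,S\,e^{2|\psi|}\le Ke^{-3|z|/2}.
\end{equation}

\noindent{\bf Step 1: the neighboring waves.} The zero eigenvalue comes from a family of solitary waves with the same speed. Let $\Theta(\xi)=\xi+O(\xi^2)$ be the analytic solution of $e^{\Theta}-\xi e^{(p-1)\Theta}=1$ near $\xi=0$. For small real $\sigma$, define $U_\sigma(z)$ parametrically by
\[
\xi=\sigma S(\zeta)^{p-2},\qquad U_\sigma=S(\zeta)e^{\Theta(\xi)},\qquad\frac{dz}{d\zeta}=1+(p-2)\xi\,\Theta'(\xi),\qquad\lim_{\zeta\to+\infty}(z-\zeta)=0 .
\]
Then $q:=U_\sigma'/U_\sigma=-2\tanh\zeta$ and $U_\sigma-\sigma U_\sigma^{p-1}=S(\zeta)$. Hence
\begin{equation}\label{Us}
U_\sigma'^2=-4U_\sigma^3+4U_\sigma^2+4\sigma U_\sigma^{p+1}.
\end{equation}
By (\ref{F}), $U_\sigma$ is a traveling wave of speed $4(1-p)$, and $U_0=S$. The function $z-\zeta$ and each of its derivatives are bounded by $K|\sigma|\min(1,e^{-2(p-2)z})$. The same is then true of $\log(U_\sigma/S)$. It follows that, for each $j\ge0$,
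\begin{equation}\label{close}
|\partial^j(U_\sigma-S)|+|\partial^j(q+2Y)|\le K_j|\sigma|S,\qquad\|\log(U_\sigma/S)\|_*\le K|\sigma| .
\end{equation}
Changing variables to $\zeta$ shows that $\int U_\sigma^2\,dz$ is smooth in $\sigma$, with derivative $p\int S^p>0$ at $\sigma=0$.

Now take real data $u_0=Se^{\psi_0}$ with $\varepsilon=\|\psi_0\|_*$ small. By (\ref{pt}), $|\int u_0^2-\int S^2|\le K\varepsilon$. So we can choose $\sigma$ with
\begin{equation}\label{mass}
\int U_\sigma^2=\int u_0^2,\qquad|\sigma|\le K\varepsilon .
\end{equation}
We write $u=U_\sigma(z)e^{\psi(z,\tau)}$. By (\ref{close}), $\|\psi(0)\|_*\le K\varepsilon$.

\medskip
\noindent{\bf Step 2: the perturbation equation.} With $v=\psi_z$, Eq.~(\ref{pde}) becomes
\begin{equation}\label{psi}
\psi_\tau+\psi_{zzz}=cv+(p-3)\big(qv+\tfrac12v^2\big)_z+(p-1)\big((q+v)^3-q^3\big)-bU_\sigma\big(e^\psi(q+v)-q\big).
\end{equation}
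Write this as $\psi_\tau=S^{-1}\mathcal L(S\psi)+\mathcal R(\psi)$. The remainder $\mathcal R$ has two parts. One is a linear operator of second order whose coefficients and their derivatives are $O(\sigma)$, by (\ref{close}). The other is
\[
(p-3)vv_z+(p-1)(3qv^2+v^3)-bU_\sigma\big((e^\psi-1)v+(e^\psi-1-\psi)q\big).
\]
Let $\|\psi_1\|_*,\|\psi_2\|_*\le1$, let $\phi=\psi_1-\psi_2$, and let $\omega$ be $\rho$ or $\tilde\rho$. Then
\begin{equation}\label{lip}
\|\omega(\mathcal R(\psi_1)-\mathcal R(\psi_2))\|_{H^1}\le K\big(|\sigma|+\|\psi_1\|_*+\|\psi_2\|_*\big)\|\omega\phi\|_{H^3}+K\|\psi_2'\|_{H^2}\|\omega\phi\|_{H^2}.
\end{equation}
Indeed, $\omega'/\omega$ and its derivatives are bounded, and $H^1$ is an algebra. For the leading term we write $v_1v_1'-v_2v_2'=v_1\phi''+v_2'\phi'$. The terms containing $\psi$ undifferentiated carry the factor $U_\sigma$ and are controlled by (\ref{pt}).

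Since $\ell_2$ has a positive lower bound, integration by parts and interpolation show that solutions of $y_\tau=\mathcal Ay+f$ satisfy
\begin{equation}\label{en}
\frac{d}{d\tau}\|y\|_{H^2}^2+\kappa_0\|y\|_{H^3}^2\le K\|y\|_{L^2}^2+K\|f\|_{H^1}^2
\end{equation}
for some $\kappa_0>0$. Here and below, energy identities are justified by mollification, since the third-order term has a constant coefficient. The operator $\tilde{\mathcal A}=\tilde\rho S^{-1}\mathcal LS\tilde\rho^{-1}$ has the same form as $\mathcal A$. Its second-order coefficient is affine in $Y$, with end values $2(p-3)>0$ and $p>0$. So it too generates a semigroup and satisfies (\ref{en}).

\medskip
\noindent{\bf Step 3: local existence.} Let $\mathcal Z=C([0,1];H^2)\cap L^2(0,1;H^3)$. By (\ref{en}) and density, the problem $y_\tau=\tilde{\mathcal A}y+f$ has a unique solution in $\mathcal Z$, and
\[
\|y\|_{\mathcal Z}\le K\|y(0)\|_{H^2}+K\|f\|_{L^2(0,1;H^1)}.
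\]
Let $\bar\psi$ be the convolution of $\psi(0)$ with a fixed compactly supported mollifier. Then
\[
\|\rho\bar\psi\|_{H^4}+\|\tilde\rho\bar\psi'\|_{H^3}+\|\tilde\rho(\psi(0)-\bar\psi)\|_{H^2}\le K\|\psi(0)\|_* .
\]
For $\tilde y=\tilde\rho(\psi-\bar\psi)$, Eq.~(\ref{psi}) reads
\[
\tilde y_\tau=\tilde{\mathcal A}\tilde y+\tilde\rho S^{-1}\mathcal L(S\bar\psi)+\tilde\rho\,\mathcal R(\bar\psi+\tilde y/\tilde\rho).
\]
At $\tilde y=0$ the last two terms have $H^1$ norm at most $K\|\psi(0)\|_*$, because $\bar\psi$ occurs undifferentiated only with a factor $O(S)$. By (\ref{lip}), on the ball of small radius $r$ in $\mathcal Z$ they define a map into $L^2(0,1;H^1)$ with Lipschitz constant $K(|\sigma|+\|\psi(0)\|_*+r)$. For small $\sigma$ and small data, the contraction principle gives a solution on $[0,1]$, unique in that ball, with
\begin{equation}\label{loc}
\|\psi(\tau)\|_*\le K'\|\psi(0)\|_*\qquad(0\le\tau\le1).
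\end{equation}

In Steps 4 and 5 we assume that the solution exists on $[0,\tau_1]$ with $|\sigma|+\|\psi\|_*\le\varepsilon_1$, where $\varepsilon_1$ is small. No constant will depend on $\tau_1$.

\medskip
\noindent{\bf Step 4: decay of the weighted norm.} The function $y=\rho\psi$ solves $y_\tau=\mathcal Ay+f$, and (\ref{lip}) with $\psi_2=0$ gives $\|f\|_{H^1}\le K\varepsilon_1\|y\|_{H^3}$. By (\ref{cons}) and (\ref{mass}), $\int U_\sigma^2(e^{2\psi}-1)=0$ at all times. Hence, by (\ref{pt}) and (\ref{close}),
\[
\Big|\int S^2\psi\Big|\le\int|S^2-U_\sigma^2|\,|\psi|+\frac12\int U_\sigma^2\,|e^{2\psi}-1-2\psi|\le K\varepsilon_1\|y\|_{L^2}.
\]
With $\Pi$ transported to $L^2$, this says $\|\Pi y\|_{L^2}\le K\varepsilon_1\|y\|_{L^2}$. So $\|y\|_{L^2}\le2\|(I-\Pi)y\|_{L^2}$.

Fix $0<\delta'<\min(\delta,\kappa_0/4)$ and put $E(\tau)=\int_0^\tau e^{2\delta's}\|y(s)\|_{H^3}^2\,ds$. Theorem~\ref{T2}, Duhamel's formula and Young's inequality give
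\[
\int_0^\tau e^{2\delta's}\|y\|_{L^2}^2\,ds\le K\|y(0)\|_{L^2}^2+K\varepsilon_1^2E(\tau).
\]
Multiply (\ref{en}) by $e^{2\delta'\tau}$, integrate, and insert this bound. For small $\varepsilon_1$ the terms $K\varepsilon_1^2E$ are absorbed, and we obtain
\begin{equation}\label{dec}
e^{2\delta'\tau}\|y(\tau)\|_{H^2}^2+E(\tau)\le K\|y(0)\|_{H^2}^2 .
\end{equation}

\noindent{\bf Step 5: the unweighted norm.} As $z\to-\infty$, $q\to2$. We therefore rewrite Eq.~(\ref{psi}) as
\[
\psi_\tau+\psi_{zzz}-2(p-3)\psi_{zz}=H:=(p-3)vv_z+Q(v)+H_0,\qquad Q(v)=cv+(p-1)\big((2+v)^3-8\big).
\]
Every term of $H_0$ carries one of the factors $q-2$, $q'$ or $U_\sigma$. The function $q-2$ and its derivatives are bounded by $K\min(1,e^{2z})\le K\rho$. By (\ref{pt}), also $(U_\sigma+|U_\sigma'|)e^{|\psi|}\le K\rho$. Thus $\|H_0\|_{H^1}\le K\|y\|_{H^3}$. The $H^1$ energy identity for $v$ is
\[
\frac12\frac d{d\tau}\|v\|_{H^1}^2+2(p-3)\|v_z\|_{H^1}^2=-\int(Hv_z+H_zv_{zz}).
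\]
The integrals of $Q(v)v_z$, $Q'(0)v_zv_{zz}$ and $v_z^2v_{zz}$ vanish. So the right side is at most
\[
K\|v\|_{L^\infty}\|v_z\|_{H^1}^2+K\|y\|_{H^3}\|v_z\|_{H^1}.
\]
Since $p>3$ and $\|v\|_{L^\infty}\le\varepsilon_1$ is small, we get $\frac d{d\tau}\|v\|_{H^1}^2\le K\|y\|_{H^3}^2$. Together with (\ref{dec}), this gives
\begin{equation}\label{ap}
\|\psi(\tau)\|_*\le K''\|\psi(0)\|_*\qquad(0\le\tau\le\tau_1).
\end{equation}

Take $\varepsilon$ so small that $|\sigma|+K'K''\|\psi(0)\|_*\le\varepsilon_1$ and that Step~3 applies to data of size $K''\|\psi(0)\|_*$. By (\ref{ap}) and (\ref{loc}), the solution extends from $[0,\tau_1]$ to $[0,\tau_1+1]$ with the smallness assumption intact. By induction it is global, and we have proved the following.

\begin{theorem}\label{T3}
Let $p>3$ and $\alpha\neq1$, and normalize $b=6(2-p)$, $c=4(1-p)$. There are $\varepsilon_0,K,\delta'>0$ with the following property. If $u_0=e^{\psi_0}\sech^2x$ with $\psi_0$ real and $\varepsilon=\|\psi_0\|_*\le\varepsilon_0$, then Eq.~(\ref{pde}) has a positive solution with data $u_0$ for all $\tau\ge0$. It has the form $u=U_\sigma(z)e^{\psi(z,\tau)}$, where $U_\sigma$ is the solitary wave (\ref{Us}) selected by (\ref{mass}), and
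\[
|\sigma|+\|\psi(\tau)\|_*\le K\varepsilon,\qquad\|\rho\psi(\tau)\|_{H^2}\le K\varepsilon e^{-\delta'\tau}.
\]
In particular, $u/U_\sigma\to1$ exponentially fast, uniformly on every half-line $z\ge z_0$.
\end{theorem}

\section{Examples and discussion}

\noindent In the original variables, $z=x+\gamma ct$. On the line $\gamma=\alpha\neq1$ we have $h=2$, and the bell-shaped wave is exactly (\ref{bell0}).

\medskip
\noindent{\bf Example 1.} Take $\alpha=\gamma=2$, so that $p=3/2$. For every real $\theta$, Family~3 contains the solitary wave
\[
u=\frac{2k^2}{\big(\theta+\sqrt{1+\theta^2}\,\cosh k(x-4k^2t)\big)^2}.
\]
These waves have the same speed and take every positive height. The value $\theta=0$ gives (\ref{bell0}). The same equation has the kinks $u=-2k^2\big(1\pm\tanh k(x-16k^2t)\big)^2$.

\medskip
\noindent{\bf Example 2.} Take $\alpha=\gamma=-2$, so that $p=1/2$. Family~3 contains a solitary wave on a nonzero background,
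\[
u=-\frac{2k^2}{3}\Big(\frac{\cosh k(x+4k^2t)-1}{\cosh k(x+4k^2t)+2}\Big)^2 .
\]
Neither this wave nor the solitary waves of Example~1 with $\theta\neq0$ have the tanh--coth form.

\medskip
\noindent{\bf Example 3.} For fixed $\alpha\neq\pm1$, $\gamma$ and $k$, Corollary~\ref{C1} allows at most twelve nonconstant solutions. The families of \cite{GR} that contain free coefficients therefore cannot hold for arbitrary values of those coefficients. The kink and anti-kink in Examples 4 and 6 of \cite{GR} have $(\alpha,\gamma)=(2,1.5)$ and $(3.4,2.2)$. In both cases $p=2$, where no nonconstant meromorphic wave exists. Examples 5 and 7 there contain odd powers of $\tanh$ with $p\notin\{3/2,3\}$. Hence none of these four functions solves Eq.~(\ref{g}).

\medskip
\noindent{\bf Example 4.} On the line $\gamma=\alpha\neq0$ we have $p=1+1/\alpha$. Theorem~\ref{T2} shows that the KdV soliton (\ref{bell0}) is linearly asymptotically stable for every equation on this line with $\alpha\neq-1/2$, including the SIdV equation. Theorem~\ref{T3} gives its nonlinear stability for $0<\alpha<1/2$.

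\section{Conclusions}

\noindent We have listed all meromorphic traveling waves of the gsiaKdV equation. For $\alpha\neq1$ they form one Weierstrass family, which disappears at $p=2$ and is joined by further families exactly at $p=0,\frac12,\frac32,3$. The identity (\ref{inter}) makes the eigenvalue problem of the bell-shaped wave exactly solvable. It leads to linear asymptotic stability for $p\neq\pm1$ and to nonlinear stability for $p>3$.

Two ranges are not covered. At $p=\pm1$ there is no admissible weight. For $p\le3$ the diffusion coefficient $2(p-3)$ in Step~5 is not positive, and we make no claim about nonlinear stability. These cases, and the stability of the kinks and periodic waves, are natural subjects for further work.

\section*{Data availability statement}
\noindent No data or numerical computations were used.

\end{document}
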